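\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\fg}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\tU}{\tilde U}
\newcommand{\tS}{\tilde S}
\newcommand{\nc}{{\bf C}}
\newcommand{\nq}{{\bf Q}}
\newcommand{\nz}{{\bf Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}

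\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[ideals of the completed enveloping algebra]
{annihilating ideals in the completed enveloping algebra of an affine Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that at a non-critical level the completed enveloping algebra of an affine Lie algebra has a smallest non-zero closed ideal, generated by the fields attached to the socle of the vacuum module. Hence this algebra is topologically simple if and only if the affine vertex algebra is simple. We also prove Duflo's theorem for its quasi-lisse quotients and, for $\mathfrak{sl}_2$, for the whole algebra.
\end{abstract}

\maketitle

\section{introduction}

The purpose of this paper is to find out which smooth representations of an affine Lie algebra are annihilated by a non-zero element of the completed enveloping algebra. Away from the critical level the answer is: only those that are annihilated by a non-zero field. In particular, the completed enveloping algebra is topologically simple at every irrational level and at every level below the critical one. At the levels where it is not simple it has a smallest non-zero closed ideal, which we describe. We also prove an affine version of Duflo's theorem for a class of primitive ideals large enough to settle the case of $\mathfrak{sl}_2$.

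We begin by recalling the finite dimensional picture.

\subsection{Simple Lie algebras.}
Let $\fg$ be a simple complex Lie algebra. The study of ideals of $U(\fg)$ starts from the center. Every simple module has a central character $\theta$, and the annihilator of a Verma module $M_\lambda$ is generated by the kernel of its central character. If $\lambda$ is regular dominant, then the ideals containing $\ker\theta$ correspond to the submodules of $M_\lambda$ \cite{joseph,bg}. The primitive ideals are described by the following theorem \cite{duflo}.

\begin{theorem}[Duflo]
Every primitive ideal of $U(\fg)$ is the annihilator of a simple highest weight module.
\end{theorem}

\subsection{An affine analogue.}
Let $\hg$ be the affine Lie algebra attached to $\fg$, and fix a level $k$. There are three objects that can play the role of $U(\fg)$.

The first is the ordinary enveloping algebra at level $k$. Biswal and Sierra \cite{bs}, extending Chari's result on Verma modules \cite{chari}, proved that it is simple for $k\neq0$. Its ideals therefore do not even distinguish integrable modules from Verma modules.

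The second is the vertex algebra $V=V_0^k$. I.~Frenkel and Malikov \cite{fm} showed that, under a regularity assumption, its ideals correspond to the submodules of a Weyl module with a dominant highest weight. Gorelik and Kac \cite{gk} found the levels at which $V$ is simple. For recent results on its maximal ideal see \cite{jsw}. An ideal of $V$ records only local relations, those of the form $Y(a,z)=0$.

The third, our subject, is the completed enveloping algebra $\tU$. It is the associative algebra whose discrete modules are the smooth $\hg$-modules of level $k$. It contains the ordinary enveloping algebra as a dense subalgebra, as well as the Fourier components of all fields. Its closed ideals are not determined by the first two objects. For example, at a positive integer level the integrable highest weight modules all have the same annihilator in $V$, but have pairwise different annihilators in $\tU$ (see \ref{remarks}). Such ideals are hard to get hold of. If $k\neq-h^\vee$, there is no center to start from, and an element of $\tU$ is an infinite series whose terms may have unbounded degree. Here is our main result.

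\begin{theorem}\label{main}
Let $k\neq-h^\vee$. Then $V$ has a unique simple submodule $S$, and every non-zero closed two-sided ideal of $\tU$ contains all Fourier components of the fields $Y(a,z)$, $a\in S$.

Consequently, a smooth module is faithful over $\tU$ if and only if $Y(a,z)$ is non-zero on it for every non-zero $a\in V$.
\end{theorem}

No assumption is made on the module. It need not have a highest weight, be graded, or be of positive energy.

\bigskip

{\bf The case when $V$ is simple.} Then $S$ contains the vacuum vector, and we get the following. Let $r^\vee$ be the lacing number of $\fg$.

\begin{corollary}\label{simple}
For any $k\in\nc$ the following are equivalent:

(i) $\tU$ has no closed two-sided ideals other than $0$ and $\tU$;

(ii) $V$ is simple;

(iii) $r^\vee(k+h^\vee)\notin\nq_{\geq0}\setminus\{1,\frac12,\frac13,\dots\}$.
\end{corollary}

The equivalence of (ii) and (iii) is the theorem of \cite{gk}. At these levels every non-zero smooth module is faithful.

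\bigskip

{\bf The general case.} Theorem \ref{main} also determines the annihilators of the standard modules.

\begin{corollary}\label{verma}
If $k\neq-h^\vee$, then every Verma module and every Weyl module is faithful over $\tU$, and the zero ideal is the annihilator of a simple highest weight module.
\end{corollary}

Thus no ideal of $\tU$ can serve as the kernel of a central character. Campbell and Dhillon \cite{cd} defined categories of $\hg$-modules ``with a given infinitesimal character'' by means of the action of the loop group. Since these categories contain Verma modules, they cannot be cut out by ideals.

Call an ideal of $\tU$ {\em primitive} if it is the annihilator of a simple smooth module. For an ideal $P\subset V$ the quotient $V/P$ is called {\em quasi-lisse} \cite{ak} if its associated variety lies in the nilpotent cone. The simple quotient of $V$ at any admissible level is an example \cite{ar}.

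\begin{theorem}\label{dufloaff}
Let $k\neq-h^\vee$ and let $V/P$ be quasi-lisse. Then the annihilator in $\tU$ of any simple smooth $V/P$-module is the annihilator of a simple highest weight module. There are only finitely many such ideals.
\end{theorem}

\begin{corollary}\label{sl2}
Let $\fg=\mathfrak{sl}_2$ and $k\neq-2$. Then $\tU$ has finitely many primitive ideals, and each is the annihilator of a simple highest weight module. They are the zero ideal and, if $k$ is admissible, the annihilators of the admissible highest weight modules of level $k$.
\end{corollary}

We do not prove Duflo's theorem for $\tU$ in general. The case left open is that of a primitive ideal whose fields define a proper quotient of $V$ that is not quasi-lisse. This can happen only if $\fg$ has rank at least two and $V$ is not simple.

\bigskip

{\bf The method.} Let $I$ be a closed ideal that does not contain the fields of $S$. In section \ref{types} we find a simple module $L$ which is killed by $I$ but not by $S$, and which has a one-dimensional space of ``highest weight vectors'' in a generalized sense. In section \ref{count} we insert the vacuum module at a point $z$ and let $z$ tend to $0$. A dimension count then shows that, for large $N$, no polynomial in the modes $\fg t^{N-1}$ kills all $t^N\fg[[t]]$-invariant vectors of $L$. This forces $I$ to kill a Wakimoto module with an irregular singularity. In section \ref{wak} we show that such a module is faithful, so $I=0$.

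Several ingredients come from elsewhere. Section \ref{socle} uses a Jantzen type sum formula \cite{jantzen} and an analogue of the Steinberg module, and we claim no novelty for it. Section \ref{types} adapts the theory of types of Moy--Prasad and Yu \cite{mp,yu} and the formal reduction of connections \cite{bv}. The depth of smooth $\hg$-modules was studied in \cite{ck}, and splitting off a Weyl algebra is in the spirit of \cite{losev}. Limits of colliding points go back to \cite{fl}. Irregular Verma and Wakimoto modules were studied in \cite{fedorov,fr}, and for $\mathfrak{sl}_2$ the simplicity of such modules was proved in \cite{fgxz}.

\section{preliminaries}

\subsection{ }\label{notation}
We shall use the following notation and facts.

$\fg=\fn_-\oplus\fh\oplus\fn_+$ has dimension $D$, root system $\Delta$ and coroot lattice $Q^\vee$. The form $(\,,)$ is normalized as usual and identifies $\fh$ with $\fh^*$. $G$ is the simply connected group of $\fg$.

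$\cL=\fg((t))$, $\fk_N=t^N\fg[[t]]$, $\langle u,v\rangle=\operatorname{Res}(u,v)\,dt/t$, and $\hg=\cL\oplus\nc K$ has the cocycle $\langle t\partial_tu,v\rangle$.

$\kappa=k+h^\vee$ is non-zero unless stated otherwise.

$U=U(\hg)/(K-k)$, $U_N=U/U\fk_N$ and $\tU=\varprojlim U_N$. A {\em module} is a smooth $U$-module, that is, one in which every vector is killed by some $\fk_N$. An {\em ideal of $\tU$} is a closed two-sided ideal.

$M_\lambda^k$ and $V_\lambda^k$ are the Verma and Weyl modules, induced from the $\fg$-modules $M_\lambda$ and $V_\lambda$. The vertex algebra $V=V_0^k$ acts on every module \cite{fz}, and its ideals are its $\hg$-submodules. For $u\in\cL$ and $a\in V$ one has
\begin{equation}\label{comm}
[u,Y(a,z)]=Y(u(z+\zeta)a,z),
\end{equation}
where $u(z+\zeta)\in\fg((z))[[\zeta]]$ acts on $V$ with $\zeta$ in the role of $t$. For an ideal $P\subset V$ and a module $M$, $PM$ is the submodule spanned by the coefficients of all $Y(a,z)w$, $a\in P$, $w\in M$. By (\ref{comm}), the vectors killed by $P$ also form a submodule.

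For $x\in\fh_\nq$ put $\delta_x=t\partial_t+\ad x$. Its eigenspaces $\cL_j=\cL_{x,j}$, $j\in\nq$, form the Moy--Prasad grading, and we call $j$ the {\em degree}. Evaluation at $t=1$ identifies $\cL_j$ with an eigenspace of $\sigma=\exp(2\pi i\ad x)$ in $\fg$. For a graded subspace $\fm\subset\cL$, the symbols $\fm_{>j}$ and $\fm_{\geq j}$ denote the corresponding closed subspaces.

Let $\mathfrak r$ be a reductive Lie algebra. We need two classical results.

(D) Every prime ideal of $U(\mathfrak r)$ is an intersection of primitive ideals. If it contains a maximal ideal of the center, then it is the annihilator of a simple highest weight module \cite{duflo,dixmier}.

(K) If an $\mathfrak r$-module $T$ has a central character and $\Phi$ is a finite dimensional module, then the center acts on $\Phi\otimes T$ through a finite dimensional quotient \cite{kostant}. Hence, in a bimodule with a locally finite adjoint action and a right central character, the left action of the center is locally finite.

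\subsection{Ideals and categories of modules.}\label{cats}
For an ideal $I\subset\tU$ let $I_N$ be its image in $U_N$, and let $\cC_I$ be the category of modules killed by $I$. Then $I=\varprojlim I_N$ and $U_N/I_N\in\cC_I$, so $I$ is the common annihilator of $\cC_I$. The category $\cC_I$ is closed under subquotients and direct sums. It also contains every smooth submodule of a product of its objects.

Let $j\geq0$. The adjoint action of $\cL_{>0}$ on $U/U\cL_{>j}$ raises the degree and does not raise the length of a monomial, so it is locally nilpotent. Similarly, the adjoint action of $\cL_0$ is locally finite.

Call {\em inner} the automorphisms of $\hg$ in the group generated by all $\exp(\ad u)$ with $u\in\cL_{x,>0}$, $x\in\fh_\nq$. This group contains the affine root subgroups. Hence it contains the adjoint action of $G[[t]]$, of representatives of the affine Weyl group, and of the connected group with Lie algebra $\cL_{x,0}$.

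\begin{lemma}\label{inner}
Every ideal of $\tU$ is stable under inner automorphisms.
\end{lemma}

{\bf Proof.} Let $u\in\cL_{>0}$. The image of the ideal in $U/U\cL_{>j}$ is stable under the locally nilpotent operator $\ad u$, hence under its exponential. This holds for all $j$, and the ideal is closed. $\qed$

\section{the socle of the vacuum module}\label{socle}

\subsection{A simple Weyl module.}

\begin{lemma}\label{steinberg}
There is a dominant integral weight $\mu$ such that $V_\mu^k$ is simple.
\end{lemma}

{\bf Proof.} A singular vector of $V$ of weight $\lambda$ and conformal weight $n$ satisfies
\begin{equation}\label{casimir}
(\lambda,\lambda+2\rho)=2\kappa n.
\end{equation}
So if $\kappa\notin\nq_{>0}$, we can take $\mu=0$.

Let $\kappa\in\nq_{>0}$ and put $\kappa_\alpha=2\kappa/(\alpha,\alpha)$. Choose a positive integer $N$ with $N/\kappa_\alpha\in\nz$ for all $\alpha\in\Delta$, and put $\mu=(N-1)\rho$.

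For $X$ in the category $\mathcal O$ of $\fg$, consider the canonical map from the $\hg$-module of level $k+\epsilon$ induced from $X$ to the graded module coinduced from $X$. In each conformal weight $d$ and $\fh$-weight $\nu$, its determinant is a polynomial in $\epsilon$. By the PBW theorem its leading coefficient is a non-zero constant, which for $X=M_\lambda$ does not depend on $\lambda$. Let $o(X)$ be the generating function, in $q^de^\nu$, of the orders of these determinants at $\epsilon=0$. Induction and coinduction are exact, so $o$ is additive on exact sequences.

The Shapovalov map of $M_\lambda^{k+\epsilon}$ is the composition of our map with the map coinduced from the Shapovalov map of $M_\lambda$. The latter does not depend on $\epsilon$. Hence for $X=M_\lambda$ our determinant is the part of the Kac--Kazhdan determinant \cite{kk} that depends on the level. This gives
\[
o(M_\lambda)=\sum_{\alpha,n}q^{mn}\operatorname{ch}M^k_{\lambda-m\alpha},
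\]
the sum being over $\alpha\in\Delta$ and $n\geq1$ such that $m=(\lambda+\rho,\alpha^\vee)+n\kappa_\alpha$ is a positive integer.

By the Weyl character formula, $o(V_\mu)=\sum_w(-1)^{\ell(w)}o(M_{w\cdot\mu})$. This is a sum over triples $(w,\alpha,n)$. Put $a=(w(\mu+\rho),\alpha^\vee)\in N\nz$. The involution
\[
(w,\alpha,n)\mapsto(s_\alpha w,\alpha,n+a/\kappa_\alpha)
\]
replaces $(m,n)$ with $(n\kappa_\alpha,m/\kappa_\alpha)$. It preserves $mn$ and the weight $w\cdot\mu-m\alpha$, and it changes the sign. So $o(V_\mu)=0$, and the canonical map is bijective at $\epsilon=0$. Its image is the simple quotient of $V_\mu^k$. $\qed$

\subsection{The ideal $S$.}\label{idealS}
Let $M$ be a Verma or Weyl module, and let $a\in V$, $w\in M$ be non-zero. The PBW symbol of the constant term of $Y(a,z)w$ is the product of the symbols of $a$ and $w$. Hence
\begin{equation}\label{domain}
Y(a,z)w\neq0.
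\end{equation}

\begin{proposition}\label{propS}
The intersection $S$ of all non-zero ideals of $V$ is non-zero. It is a simple module, and $S\cdot S=S$.
\end{proposition}

{\bf Proof.} Let $\Phi\simeq V_\lambda$ be a $\fg$-submodule of $V$ killed by $\fk_1$, and let $P$ be the ideal it generates. Take $V_\mu^k$ as in Lemma \ref{steinberg}. By (\ref{domain}), some matrix coefficient of some field of $P$ on $V_\mu^k$ is non-zero.

Since $V_\mu^k$ is simple, both it and its graded dual are generated by their top components. Using (\ref{comm}) and the formula for normally ordered products, we can remove all creation operators from the vector, the covector and the field. We are left with a non-zero $\fg$-map $\Phi\to\operatorname{End}V_\mu$. So $\lambda$ lies in a finite set, and by (\ref{casimir}) the conformal weight of $\Phi$ is bounded.

Thus all non-zero ideals meet a fixed finite dimensional subspace of $V$. By (\ref{domain}), a finite intersection of non-zero ideals is non-zero. Hence $S\neq0$. Finally, $S\cdot S$ is a non-zero ideal contained in $S$. $\qed$

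\bigskip

Let $\tS\subset\tU$ be the ideal generated by the Fourier components of the fields of $S$. The components of $Y(a_{(n)}b,z)$ are sums of products of components of $Y(a,z)$ and $Y(b,z)$. Hence, for any vector $w$ of any module, $S(Sw)=0$ implies $Sw=0$. Likewise $S(SM)=SM$ for any module $M$.

\section{irregular types}\label{types}

\subsection{Definition.}\label{deftype}
A {\em type} is a pair $(x,y)$, where $x\in\fh_\nq$ and $y=\sum_{r>0}y_r$ is a finite sum of elements $y_r\in\cL_{-r}$ whose values $y_r(1)\in\fg$ are semisimple and commute. Let $\fl\subset\cL$ be the centralizer of all the $y_r$. Let $\fm^r$ be the image under $\ad y_r$ of the centralizer of $\{y_{r'}:r'>r\}$. Then
\[
\cL=\fl\oplus\fm,\qquad\fm=\bigoplus_{r>0}\fm^r,
\]
is an orthogonal graded decomposition, and
\[
[\fl,\fm^r]\subset\fm^r,\qquad[\fm^r,\fm^{r'}]\subset\fm^r\ \ (r'<r),\qquad[\fm^r,\fm^r]\subset\fl\oplus\bigoplus_{r'\leq r}\fm^{r'}.
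\]
For $u\in\cL$ put $\bar u=u-\langle y+kx,u\rangle\in U$. Then
\begin{equation}\label{bar}
[\bar u,\bar v]=\overline{[u,v]}+\langle k\delta_xu+[y,u],v\rangle.
\end{equation}

Give the elements of $\fl_j$ {\em energy} $-j$, the elements of $\fm^r_j$ energy $r/2-j$, and the scalars energy $0$. Let $\cL(e)$ be the space of energy $e$; it is finite dimensional. By the rules above, if $u\in\cL(e)$ and $v\in\cL(e')$, then all terms of (\ref{bar}) have energy at most $e+e'$. The terms of energy exactly $e+e'$ define a graded Lie algebra $\fc=\nc\oplus\bigoplus_e\cL(e)$, with bracket
\begin{equation}\label{contr}
[u,v]_\fc=\begin{cases}
[u,v]+kj\langle u,v\rangle,&u\in\fl_j,\ v\in\fl,\\
[u,v],&u\in\fl,\ v\in\fm,\\
\langle[y_r,u],v\rangle,&u\in\fm^r,\ v\in\fm.
\end{cases}
\end{equation}

Put
\[
\fm_+=\bigoplus_r\fm^r_{>r/2},\qquad\fw=\bigoplus_r\fm^r_{r/2},\qquad\fn=\bar\fm_++\bar\fl_{>0}.
\]
Thus $\fn\subset U$ is the Lie subalgebra of elements of negative energy. It is normalized by $\cL(0)=\fl_0\oplus\fw$. The bracket (\ref{contr}) makes $\fw$ a symplectic representation of the reductive Lie algebra $\fl_0$.

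Let $\cA$ be the associative algebra generated by $\cL(0)$ with the relations (\ref{contr}). It acts on the $\fn$-invariants of any module. Let $\cW$ be the Weyl algebra of $\fw$, and let $\theta:\fl_0\to\cW$ be the standard quadratic homomorphism. The elements $u-\theta(u)$, $u\in\fl_0$, commute with $\cW$ and give an isomorphism
\[
\cA\simeq\cW\otimes U(\fl_0).
\]

For an $\cA$-module $T$, let $M(T)$ be the module induced from $T$, with $\fn$ acting on $T$ by zero. Energy defines an increasing filtration $F_eM(T)$ with $F_0=T$. By the PBW theorem, $\gr M(T)$ is the $\fc$-module induced from $T$.

\subsection{The energy operator.}
The next lemma is where the assumption $\kappa\neq0$ enters.

\begin{lemma}\label{energy}
There is a series $E$ of elements of $U$ and a central element $E_0\in\cA$ with the following properties. The series defines an operator on every $M(T)$, and it acts on $\fn$-invariant vectors as $E_0$. If $E_0$ acts on $T$ by a scalar $c$, then $E$ is diagonalizable on $M(T)$, and $F_eM(T)$ is the sum of its eigenspaces with eigenvalues $c+e'$, $0\leq e'\leq e$.
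\end{lemma}

{\bf Proof.} Let $\fl(1),\fm^r(1),\fm(1)\subset\fg$ be the values of our spaces at $t=1$. By (\ref{contr}), $\fc$ is the Lie algebra of twisted modes of two sets of fields. These are the currents of $\fl(1)$ at level $k(\,,)$, and symplectic bosons of conformal weight $1/2$ labelled by $\fm(1)$. The twisting automorphism is $\sigma$ on $\fl(1)$ and $e^{-\pi ir}\sigma$ on $\fm^r(1)$, and the index of a mode is minus its energy. (See \cite{kw} for such twisted fields.)

The bosons carry the standard quadratic currents $\theta(u)$, $u\in\fl(1)$, of level $-\frac12\operatorname{tr}_{\fm(1)}(\ad u\ad v)$. The currents $u-\theta(u)$ commute with the bosons and have level
\[
k(u,v)+\tfrac12\operatorname{tr}_{\fm(1)}(\ad u\ad v)=\kappa(u,v)-\tfrac12\operatorname{tr}_{\fl(1)}(\ad u\ad v).
\]
Since $\kappa(\,,)$ is non-degenerate on $\fl(1)$, the Sugawara construction applies to them. Add the Sugawara operator $L_0$ to the operator $L_0$ of the bosons. We get an operator $E^\fc$ on positive energy $\fc$-modules such that $[E^\fc,u]=eu$ for $u\in\cL(e)$.

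Write $E^\fc$ in PBW order, with factors of positive energy on the left and those of negative energy on the right. Then $E^\fc=\sum_{e\geq0}E_e$, where $E_e$ is a finite sum of monomials of total energy $0$ whose negative factors have total energy $-e$. The term $E_0\in\cA$ is central, because $E^\fc$ commutes with $\cL(0)$.

Define $E$ by replacing every factor $u$ in this series with $\bar u$. The term obtained from $E_e$ kills $F_{e'}M(T)$ for $e'<e$. So $E$ is defined on $M(T)$, preserves the filtration, and induces $E^\fc$ on $\gr M(T)$. On $\gr_eM(T)$ this is the scalar $c+e$. These scalars are distinct, and the lemma follows. $\qed$

\bigskip

Suppose that $E_0$ acts on $T$ by a scalar $c$. Every submodule of $M(T)$ is stable under $E$, and so is the sum of its intersections with the eigenspaces. Hence there is a largest submodule meeting $T$ trivially. Denote the quotient by $L(T)$. In any non-zero subquotient of $M(T)$, the lowest eigenspace of $E$ is killed by $\fn$ and is an $\cA$-module.

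\begin{corollary}\label{tops}
(i) If $T$ is simple, then $L(T)$ is simple and $L(T)^\fn=T$.

(ii) Every simple subquotient of $M(T)$ has the form $L(T')$ with $T'$ simple.

(iii) For each ideal $I\subset\tU$ and each $c$ there is a two-sided ideal $I^0$ of $\cA_c=\cA/(E_0-c)$ such that, for any $\cA_c$-module $T$, one has $L(T)\in\cC_I$ if and only if $I^0T=0$.
\end{corollary}

{\bf Proof.} (i) Simplicity is clear. The space $L(T)^\fn$ is stable under $E$. If $w$ is an eigenvector in it with eigenvalue $c+e$, then $L(T)=Uw$ is a quotient of $M(\cA w)$. All eigenvalues of $E$ on that module lie in $c+e+\nq_{\geq0}$, so $e=0$.

(ii) Let $T'$ be the lowest eigenspace. A non-zero $\cA$-submodule of $T'$ generates a submodule of which it is the lowest eigenspace. So $T'$ is simple, and the subquotient is $L(T')$.

(iii) The algebra $\cA_c$ acts on $M(\cA_c)$ on the right, commuting with $E$. Let $I^0=\cA_c\cap IM(\cA_c)$; this is the $c$-eigenspace of $IM(\cA_c)$. Since $M(T)=M(\cA_c)\otimes_{\cA}T$, we get $T\cap IM(T)=I^0T$. $\qed$

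\bigskip

Say that a module $L$ is {\em pointed} if it is simple and the following holds. There are a subalgebra $\fj\subset\fn_++\fk_1$, a character $\chi$ of $\fj$ and an integer $N_0\geq1$ such that $\fk_{N_0}\subset\fj$, $\chi(\fk_{N_0})=0$, and the space
\[
\{v\in L:uv=\chi(u)v\text{ for all }u\in\fj\}
\]
is one-dimensional. By \ref{cats}, the operators $u-\chi(u)$, $u\in\fj$, then act locally nilpotently on $L$.

\begin{corollary}\label{pointed}
If $T$ is simple, then $L(T)$ has the same annihilator as a pointed module. If moreover $y=0$, then it has the same annihilator as a simple highest weight module.
\end{corollary}

{\bf Proof.} The center of $\cA$ acts on $T$ by scalars, since $T$ has countable dimension. The algebra $\cW$ is central simple, so $\Ann T=\cW\otimes\fq$ for a prime ideal $\fq\subset U(\fl_0)$. Fix a Borel subalgebra of $\fl_0$, with $\fn_0$ its derived algebra, and a Lagrangian subspace $\fa\subset\fw$ stable under it. By (D), $\fq$ is the annihilator of a simple highest weight $\fl_0$-module $T_0$. Put $T'=(\cW/\cW\fa)\otimes T_0$. By Corollary \ref{tops} (iii), $\Ann L(T')=\Ann L(T)$.

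The operators $\theta(\fn_0)$ kill the generator of $\cW/\cW\fa$. So, by Corollary \ref{tops} (i), the invariants of $\fn+\bar\fa+\bar\fn_0$ in $L(T')$ form a line. The subalgebra $\cL_{>0}+\fn_0$ can be moved into $\fn_++\fk_1$ by an inner automorphism. By Lemma \ref{inner}, twisting by it does not change the annihilator. If $y=0$, then $\fw=0$ and $\fn+\bar\fn_0$ is the pronilpotent radical of an Iwahori subalgebra, so the twist can be chosen to be a highest weight module. $\qed$

\subsection{Existence of types.}
Fix two ideals $I,J\subset\tU$. Call a module {\em good} if it is non-zero, lies in $\cC_I$, and has no non-zero vector killed by $J$. For $J=\tU$ the last condition is empty.

\begin{proposition}\label{exist}
If a good module exists, then some quotient of some $M(T)$ is good, where $T$ is a cyclic $\cA$-module with a central character for a suitable type $(x,y)$.
\end{proposition}

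The proof occupies the rest of this subsection. We shall consider Lie subalgebras $\fs\subset U$ of the form $\{u-\chi(u)\}$, where $u$ runs over an open subalgebra of some $\cL_{>0}$ and $\chi$ is a continuous linear form. Say that $\fs$ {\em occurs} if it kills a non-zero vector in a good module. By Lemma \ref{inner}, this property is invariant under inner automorphisms.

A non-zero smooth submodule of a product of good modules is good. Hence, if $\fs$ occurs, then $U/U\fs$ has a largest good quotient $Q(\fs)$. Every endomorphism of $U/U\fs$ descends to $Q(\fs)$. In particular, the normalizer of $\fs$ acts on it on the right.

\subsubsection{Eigenvectors}

\begin{lemma}\label{fibre}
Let $Q$ be a good module of countable dimension, and let $R$ be a finitely generated commutative algebra acting on it by endomorphisms. Then $Q$ has a good subquotient $Q'$ on which $R$ acts by a character, and to which all endomorphisms commuting with $R$ descend.
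\end{lemma}

{\bf Proof.} Let $\fp$ be maximal among the annihilators in $R$ of non-zero vectors. It is prime. Replace $Q$ with the submodule killed by $\fp$, and $R$ with $R/\fp$. Then $Q$ is torsion free over the domain $R$.

Each $U_N$ has countable dimension. So there is a countable subfield $F\subset\nc$ over which $\hg$, $k$, $R$, $Q$ and all the subspaces $J_N\subset U_N$ are defined. Choose an embedding $R_F\to\nc$ over $F$, and put $Q'=Q_F\otimes_{R_F}\nc$. This is the quotient of $Q$ by a maximal ideal of $R$.

Over $F$, the module $Q'$ is a direct sum of copies of $Q_F\otimes_{R_F}\operatorname{Frac}R_F$, so it is non-zero. Suppose that a non-zero vector of $Q'$ is killed by $\fk_N$ and $J_N$. Then so are its components. Clearing denominators, we get a non-zero vector of $Q$ killed by $J$, a contradiction. $\qed$

\begin{lemma}\label{eigen}
Let $\fs\subset\nc+\cL_{>0}$ occur, and let $\fa\subset\cL_{>0}$ be a finite dimensional subspace with $[\fa,\fs+\fa]\subset\fs$ in $U$. Then $\fs+\{a-\xi(a):a\in\fa\}$ occurs for some $\xi\in\fa^*$.
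\end{lemma}

{\bf Proof.} Apply Lemma \ref{fibre} to $Q(\fs)$ and the right action of $\Sym\fa$, and let $\xi$ be the resulting character. On $Q'$ the adjoint actions of $u\in\fs$ and $a\in\fa$ coincide with the left actions of $u$ and $a-\xi(a)$. By \ref{cats} they are jointly locally nilpotent, so they have a common null vector. $\qed$

\subsubsection{Lowering the depth}
Let $(x,y)$ be a type, and let $r\geq0$ be a rational number such that $y_{r'}=0$ for all $r'\leq r$. Put
\[
\fn(x,y,r)=\bar\fm_++\bar\fl_{>r}.
\]
For $r>0$ and $\xi\in\fl_{-r}$ put also
\[
\fn(x,y,r;\xi)=\fn(x,y,r)+\{\bar u-\langle\xi,u\rangle:u\in\fl_r\}.
\]
These are Lie subalgebras of $U$, and $\fn(x,y,0)=\fn$.

After an inner automorphism preserving the grading, we may and do assume that $\ft=\fh\cap\fl$ is a Cartan subalgebra of $\fl_0$. Then $(x',y)$ is a type for all $x'\in x+\ft_\nq$, with the same $\fl$ and $\fm^r$. Replacing $x$ with $x'$ changes $\bar u$ only for $u$ with a component in $\fh$, so it does not affect the elements used below.

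\begin{lemma}\label{wall}
Let $\fs$ be $\fn(x,y,r)$ or $\fn(x,y,r;\xi)$, and let $\fa\subset\fw$ be isotropic. If $\fs$ occurs, then so does $\fs+\bar\fa$.
\end{lemma}

{\bf Proof.} By (\ref{bar}), $\fw$ normalizes $\fs$, and $[\bar a,\bar b]\in[a,b]_\fc+\fs$ for $a,b\in\fw$. By Lemma \ref{eigen}, $\fs+\{\bar a-\eta(a):a\in\fa\}$ occurs for some $\eta\in\fa^*$. Choose $b\in\fw$ with $[b,a]_\fc=\eta(a)$ for all $a\in\fa$, and apply $\exp(\ad b)$. $\qed$

\bigskip

We shall use this as follows. Let $x$ move a little in the direction $h\in\ft_\nq$. Then $\fm_+$ grows by the sum of the positive eigenspaces of $h$ in $\fw$, which is isotropic.

\begin{lemma}\label{discrete}
There is an integer $m$, depending only on $\fl$ and the coset $x+\ft_\nq$, with the following property. If $\fn(x,y,r)$ occurs, then $\fn(x',y,r')$ occurs for some $x'\in x+\ft_\nq$ and some $r'\in\frac1m\nz$ with $0\leq r'\leq r$.
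\end{lemma}

{\bf Proof.} Decompose $\fl$ into joint eigenspaces of $\delta_x$ and $\ft$. The degree of such an eigenspace with respect to $x'$ is an affine function $\psi(x')$. The linear parts of these functions form a finite set. Their values at a fixed point of the coset have bounded denominators.

Consider the polyhedron of pairs $(x',r')$ such that $r'\geq0$, $\psi(x')\geq r'$ whenever $\psi(x)>r$, and $\psi(x')\leq r'$ whenever $\psi(x)\leq r$. Only finitely many of these inequalities matter. So $r'$ attains its minimum at a rational point $(x_1,r_1)$, and by Cramer's rule $r_1$ has bounded denominator.

Join $(x,r)$ to $(x_1,r_1)$ by a segment $(x_\tau,r_\tau)$, $0\leq\tau\leq1$. The space $\fl_{x_\tau,>r_\tau}$ is constant for $\tau<1$, and can only shrink at $\tau=1$. The space $\fm_+$ changes at finitely many rational values of $\tau$. It can only shrink when $\tau$ reaches such a value, and Lemma \ref{wall} applies when $\tau$ leaves it. Hence $\fn(x_1,y,r_1)$ occurs. $\qed$

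\begin{lemma}\label{lower}
If $\fn(x,y,r)$ occurs and $r>0$, then $\fn(x',y+s,r')$ occurs for some $x'\in x+\ft_\nq$, some semisimple $s\in\fl_{x',-r}$, and some $r'<r$.
\end{lemma}

{\bf Proof.} By Lemma \ref{eigen}, $\fn(x,y,r;\xi)$ occurs for some $\xi\in\fl_{-r}$. Let $\xi=s+n$ be its Jordan decomposition; both parts lie in $\fl_{-r}$. By the graded Jacobson--Morozov theorem, there is a semisimple $h\in\fl_0$ with integer eigenvalues such that $[h,s]=0$ and $[h,n]=2n$. Conjugating by the group of $\fl_0$, we may assume that $h\in\ft_\nq$.

Put $x'=x+\epsilon h$ for a small rational $\epsilon>0$. Then $\fl_{x',\geq r}\subset\fl_{x,\geq r}$, and $n$ is orthogonal to $\fl_{x',\geq r}$. By Lemma \ref{wall}, $\fn(x',y,r;s)$ occurs. From now on we use the grading of $x'$.

Apply Lemma \ref{eigen} to $\fa=\bigoplus_{r/2<j<r}\fl_j$. We get a vector in a good module which is killed by $\bar\fm_+$ and by $\bar u-\langle\Xi,u\rangle$ for all $u\in\fl_{>r/2}$. Here $\Xi$ is $s$ plus terms of higher degree. We have $\fl=\fl^s\oplus[s,\fl]$, where $\fl^s$ is the centralizer of $s$. So, conjugating by $\exp\fl_{>0}$, which preserves $\bar\fm_+$, we can arrange degree by degree that $\Xi\in\fl^s$.

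Our vector is then killed by $[s,\fl]_{>r/2}$ and by $\bar u-\langle s,u\rangle$ for $u\in\fl^s_{\geq r}$. This says that $\fn(x',y+s,r')$ occurs for $r'$ slightly less than $r$. $\qed$

\subsubsection{Proof of Proposition \ref{exist}}\label{laststep}
By smoothness, $\fn(0,0,r)$ occurs for large $r$. Apply Lemmas \ref{discrete} and \ref{lower} in turn. The algebra $\fl$ can shrink only finitely many times. While it stays the same, $r$ strictly decreases within $\frac1m\nz_{\geq0}$. So we reach $r=0$, and $\fn$ occurs for some type.

The algebra $\cA$ acts on $Q(\fn)$ on the right. Apply Lemma \ref{fibre} to its center. The space $X=(Q')^\fn$ is non-zero, and it is an $\cA$-bimodule with a right central character. The adjoint action of $\fw$ on $X$ is locally nilpotent, and that of $\fl_0$ is locally finite.

Let $X'\neq0$ be the common kernel of $\ad\fw$ in $X$. It is a bimodule over the factor $U(\fl_0)$ of $\cA$. On $X'$ the adjoint action of $u-\theta(u)$ equals that of $u$, so it is locally finite. By (K), $X'$ contains an eigenvector $w$ for the left action of the center of $\cA$. Put $T=\cA w$. Then $Uw\subset Q'$ is a good quotient of $M(T)$. $\qed$

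\subsection{A simple module on which $S$ acts.}

\begin{proposition}\label{findL}
If an ideal $I$ does not contain $\tS$, then there is a pointed module $L\in\cC_I$ with $SL\neq0$.
\end{proposition}

{\bf Proof.} Take $J=\tS$. Some module in $\cC_I$ is not killed by $S$. By \ref{idealS}, its quotient by the vectors killed by $S$ is good. Let $M$ be a good quotient of $M(T)$, as in Proposition \ref{exist}. We claim that $SM$ is finitely generated.

Let $\Phi\subset S$ be the component of lowest conformal weight. It generates $S$ and is killed by $\fk_1$, so by (\ref{comm})
\[
[gt^m,\varphi_{(n)}]=(g\varphi)_{(m+n)},\qquad g\in\fg,\ \varphi\in\Phi.
\]
If $\varphi$ has weight $\nu$, give $\varphi_{(n)}$ degree $n+\nu(x)$, and let $\Phi_j$ be the span of the symbols $\varphi_{(n)}$ of degree $j$. Then $[\cL_i,\Phi_j]\subset\Phi_{i+j}$. The $\Phi_j$ are finite dimensional $\fl_0$-modules, and they fall into finitely many isomorphism classes.

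Let $M_j$ and $M_{>j}$ be the submodules of $M$ generated by the spaces $\Phi_iT$ with $i\geq j$ and $i>j$ respectively. They are finitely generated, because $T$ is cyclic and $M$ is smooth. Their union is $SM$.

The image of $\Phi_jT$ generates $M_j/M_{>j}$ and is killed by $\fn$. As an $\cA$-module it is a quotient of $\Phi_j\otimes T$, where $\fl_0$ acts diagonally and $\fw$ acts through $T$. By (K) there is a finite set, independent of $j$, such that $E$ has an eigenvalue from this set on every non-zero $M_j/M_{>j}$.

For each $e$, the spaces $\gr_eM_j$ form an ascending chain, as $j\to-\infty$, of $\cA$-submodules in $\gr_eM$. The latter is a finitely generated module over the noetherian algebra $\cA$. So only finitely many $M_j/M_{>j}$ are non-zero, and the claim follows.

Thus $SM\neq0$ has a simple quotient $L'$. Since $S(SM)=SM$, we have $SL'\neq0$. It remains to apply Corollaries \ref{tops} (ii) and \ref{pointed}. $\qed$

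\section{invariants of congruence subalgebras}\label{count}

\subsection{ }
For $N\geq2$ the elements of $\fg t^{N-1}$ commute on the $\fk_N$-invariants of any module. The following is the central step of the paper.

\begin{theorem}\label{big}
Let $L$ be a pointed module with $SL\neq0$. Then $\Sym(\fg t^{N-1})$ acts faithfully on $L^{\fk_N}$ for all but finitely many $N$.
\end{theorem}

Let $\fj,\chi,N_0$ be as in the definition of a pointed module, and let $v$ span the line of eigenvectors. In this section $\bar u=u-\chi(u)$ for $u\in\fj$. Put $F=\nc((z))$ and consider the $F$-linear map
\[
\Psi:V\otimes F\to L((z)),\qquad a\otimes f\mapsto f\,Y(a,z)v.
\]
By (\ref{comm}),
\begin{equation}\label{equiv}
\bar u\,\Psi(a)=\Psi(u(z+\zeta)a),\qquad u\in\fj.
\end{equation}

\begin{lemma}\label{inj}
The map $\Psi$ is injective.
\end{lemma}

{\bf Proof.} Let $u=g\otimes t^{N_0}(t-z)^j$, where $g\in\fg$ and $j\in\nz$. Expanded in powers of $z$, it is an operator on $L((z))$. Expanded in powers of $t$, it kills $v$. So the Jacobi identity for vertex algebra modules gives
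\[
u\,\Psi(a)=\Psi\bigl((g\otimes(z+\zeta)^{N_0}\zeta^j)\,a\bigr).
\]
Since $z+\zeta$ is a unit of $F[[\zeta]]$, the kernel of $\Psi$ is stable under all $g\otimes\zeta^j$. Thus it is a $\hg$-submodule of a direct sum of copies of $V$. If it is non-zero, then by Proposition \ref{propS} it contains $S\otimes f$ for some $f\neq0$. Then $S$ kills $v$, and hence $L$. $\qed$

\subsection{Proof of Theorem \ref{big}.}
Fix $n\geq2$ and put $N=N_0+n$. We shall let an integer $d$ tend to infinity. The letter $C$ stands for positive constants independent of $d$.

\subsubsection{A large space of invariants}
Let $V(d)\subset V$ be the space of vectors of conformal weight at most $d$ that are killed by $\fk_n$. It is stable under $\fg[[\zeta]]$.

At an irrational level $V$ is simple, hence self-dual. At such a level $V^{\fk_n}$ is the graded dual of $V/t^{-n}\fg[t^{-1}]V$, which has the Hilbert series of a polynomial ring in $(n-1)D$ variables. The dimension of the kernel of a matrix can only go up under specialization. So at every level
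\begin{equation}\label{lowerbound}
\dim V(d)\geq C^{-1}d^{(n-1)D}.
\end{equation}

Put $\Lambda=\Psi(V(d)\otimes F)\cap L[[z]]$, and let $\Xi\subset L$ be the space of constant terms of its elements. The $\nc[[z]]$-module $\Lambda$ spans a finite dimensional $F$-space and contains no $F$-line, so it is a lattice. Since $\Xi\simeq\Lambda/z\Lambda$, Lemma \ref{inj} gives
\[
\dim\Xi=\dim V(d).
\]
By (\ref{equiv}), $\Lambda$ and $\Xi$ are stable under $\fj$. The elements $g\otimes t^j(t-z)^n$ with $j\geq N_0$ kill $\Lambda$. Setting $z=0$, we see that $\Xi\subset L^{\fk_N}$.

\subsubsection{Orders of nilpotency}
Choose a basis $g_1,\dots,g_D$ of $\fg$ consisting of nilpotent elements. The operator $g_i\otimes(z+\zeta)^j$ raises by $2$ the weights of an $\mathfrak{sl}_2$-triple containing $g_i$. These weights are bounded by $Cd$ on $V(d)$. By (\ref{equiv}),
\begin{equation}\label{nil1}
(g_it^j)^{\ell}\,\Xi=0\quad\text{for }j\geq N_0\text{ and some }\ell\leq Cd.
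\end{equation}

Now let $u\in\fj$ be arbitrary. The operator $u(z+\zeta)$ preserves the filtration of $V(d)\otimes F$ by conformal weight, and acts on its quotients as $u(z)\in\fg\otimes F$. The highest weights of $\fg$ in $V(d)$ are bounded by $Cd$, so $U(\fg)$ acts on $V(d)$ through an algebra of dimension at most $Cd^D$. Hence the minimal polynomial of $u(z+\zeta)$ has degree at most $Cd^{D+1}$.

By (\ref{equiv}) this is the minimal polynomial of $\bar u$ on $F\Lambda$. Its coefficients lie in $\nc[[z]]$, because $\bar u$ preserves $\Lambda$. So $\bar u$ satisfies a monic equation of the same degree on $\Xi$, where it is nilpotent. Therefore
\begin{equation}\label{nil2}
\bar u^{\ell'}\,\Xi=0\quad\text{for some }\ell'\leq Cd^{D+1}.
\end{equation}

\subsubsection{An upper bound}
For $N_0\leq i\leq N$ put $\Xi_i=\Xi\cap L^{\fk_i}$, so that $\Xi_N=\Xi$.

Let $u_1,\dots,u_p$ be a basis of $\fj$ modulo $\fk_{N_0}$, and let $\pi$ be a linear form on $L$ with $\pi(v)=1$. Any non-zero $w\in L$ can be moved to $v$ by an element of $U(\fj)$. So a vector $w\in\Xi_{N_0}$ is determined by the numbers $\pi(\bar u_1^{a_1}\cdots\bar u_p^{a_p}w)$. By (\ref{nil2}),
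\[
\dim\Xi_{N_0}\leq Cd^{p(D+1)}.
\]

For $i>N_0$, the space $\Xi_i$ is a module over $\Sym(\fg t^{i-1})$ with socle $\Xi_{i-1}$. By (\ref{nil1}), this algebra acts through a local quotient $R_i$ spanned by monomials of degree at most $Cd$. A module over $R_i$ embeds in the injective hull of its socle, so
\[
\dim\Xi_i\leq\dim R_i\cdot\dim\Xi_{i-1}.
\]
We always have $\dim R_i\leq Cd^D$. If a non-zero element of $\Sym(\fg t^{i-1})$ kills $L^{\fk_i}$, then $\dim R_i\leq Cd^{D-1}$. Let $q$ be the number of indices $i\in(N_0,N]$ for which this happens. Then
\[
\dim\Xi\leq Cd^{\,p(D+1)+nD-q}.
\]
Comparing with (\ref{lowerbound}), we get $q\leq p(D+1)+D$. This bound does not depend on $n$. $\qed$

\section{wakimoto modules}\label{wak}

\subsection{ }
Let $\operatorname{disc}\in\Sym\fg$ be the invariant polynomial whose non-vanishing defines the regular semisimple elements. Let $\operatorname{disc}_N$ be its copy in $\Sym(\fg t^{N-1})\subset U_N$.

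\begin{theorem}\label{zero}
Let $I\subset\tU$ be an ideal. If for some even $N\geq2$ no power of $\operatorname{disc}_N$ lies in $I_N$, then $I=0$.
\end{theorem}

We recall the free field realization of Feigin and Frenkel \cite[Chapter 6]{frenkel}. Let $B$ be the vertex algebra generated by the fields
\[
\beta_\alpha(z)=\sum\beta_{\alpha,n}z^{-n-1},\quad\gamma_\alpha(z)=\sum\gamma_{\alpha,n}z^{-n},\quad b_h(z)=\sum b_{h,n}z^{-n-1},
\]
where $\alpha>0$ and $h\in\fh$. The fields $\beta_\alpha,\gamma_\alpha$ form $\beta\gamma$-systems, and the $b_h$ are Heisenberg fields of level $\kappa$. We usually omit the subscripts $\alpha$ and $h$.

There is a homomorphism $V\to B$ with the following properties. The image of each current is a finite sum of normally ordered monomials
\begin{equation}\label{monomials}
\gamma^p\beta,\qquad\gamma^pb,\qquad\gamma^p\partial\gamma,
\end{equation}
where $\gamma^p$ stands for a product of $p$ fields $\gamma_\alpha$. The homomorphism preserves $\fh$-weights, and
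\[
h(z)\mapsto b_h(z)-\sum_\alpha\alpha(h):\!\gamma_\alpha(z)\beta_\alpha(z)\!:.
\]
The terms of the first two kinds define the Grothendieck--Springer map over the big cell,
\begin{equation}\label{springer}
N_+\times\fn_+^*\times\fh^*\to\fg^*,
\end{equation}
which is dominant. Thus every $B$-module is a $\hg$-module.

\subsection{Proof of Theorem \ref{zero}.}
Write $N=2m$ and $r=2m-1$. We use section \ref{types} with $J=\tU$.

\subsubsection{An induced module killed by $I$}
The commutative algebra $\Sym(\fk_m/\fk_N)$ acts on $U_N/I_N$ on the right. The localization of this module at $\operatorname{disc}_N$ is non-zero. Apply Lemma \ref{fibre} to it and argue as in Lemma \ref{eigen}. We get a module in $\cC_I$ with an eigenvector for $\fk_m$. The eigenvalue is given by an element of $\bigoplus_{m\leq j\leq r}\fg t^{-j}$ whose coefficient of $t^{-r}$ is regular semisimple.

After conjugation by $G[[t]]$, all coefficients of this element lie in $\fh$. Now apply Lemma \ref{eigen} to $\bigoplus_{0<j<m}\fh t^j$. We find that $\fn$ occurs for a type $(0,y)$ with $y\in t^{-1}\fh[t^{-1}]$, whose leading term $y_r$ is regular.

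For this type $\fl=\fh((t))$, $\fm=\fm^r$, $\fw=0$ and $\cA=\Sym\fh$. By \ref{laststep}, $\cC_I$ contains a non-zero quotient of $M(\nc_\mu)$ for some $\mu\in\fh^*$. By the proof of Lemma \ref{energy}, $\gr M(\nc_\mu)$ is the tensor product of the Fock modules of the symplectic bosons and of a Heisenberg algebra of level $\kappa$. This is a simple $\fc$-module. So $M(\nc_\mu)$ is simple and belongs to $\cC_I$.

\subsubsection{It is a Wakimoto module}
Put $\bar b_{h,n}=b_{h,n}-\langle y,ht^n\rangle$. Give $\beta_n$, $\gamma_n$ and $\bar b_n$ the energies
\[
r/2-n,\qquad-r/2-n,\qquad-n.
\]
The commutation relations are homogeneous. Let $W$ be the Fock module generated by a vector $w$ which is killed by all modes of negative energy, and on which $b_0$ acts by some $\nu\in\fh^*$. It is graded by energy.

We claim that for $u\in\cL(e)$ the operator $\bar u$ raises the energy on $W$ by at most $e$. For $u=ht^n$ this is clear from the formula for $h(z)$. Let $u=gt^n$, where $g$ is a root vector, so that $e=r/2-n$. The $n$-th modes of $\gamma^p\beta$, $\gamma^p\bar b$ and $\gamma^p\partial\gamma$ have energy at most $e$. The remaining terms come from the scalars $b_j-\bar b_j$, $1\leq j\leq r$, in $\gamma^pb$. They have energy $j-n-pr/2$. Here $p\geq1$, because $g$ has non-zero weight, so this is again at most $e$.

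Hence $\fn$ kills $w$, and $\fh$ acts on $w$ by $\nu$ plus a constant. For a suitable $\nu$ we get a filtered homomorphism $M(\nc_\mu)\to W$, which is injective by simplicity. Both modules have PBW bases in which each positive half-odd energy is carried by $|\Delta|$ generators, and each positive integer energy by $\dim\fh$ generators. So the filtered pieces have the same finite dimensions, and the map is bijective. Thus $W\in\cC_I$.

\subsubsection{Other $B$-modules}
We claim that every $B$-module on which $b_0$ acts by $\nu$ lies in $\cC_I$. It suffices to treat, for large $p$, the universal such module $B_p$ generated by a vector killed by all $\beta_n,\gamma_n,b_n$ with $n\geq p$.

Let $\mathcal D_p$ be the algebra generated by the modes with $|n|<p$, other than $b_0$. Since $\kappa\neq0$, it is a Weyl algebra. Let $\mathcal P$ be the polynomial algebra in the modes with $n\leq-p$. Then
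\[
B_p=\mathcal D_p\otimes\mathcal P,\qquad W=W_p\otimes\mathcal P,
\]
where $W_p\neq0$ is the space of vectors killed by the modes with $n\geq p$. The algebra $\mathcal D_p$ is simple, so it acts faithfully on $W_p$. Hence the maps $B_p\to W$ given by the vectors of $W_p$ embed $B_p$ in a product of copies of $W$. The claim follows from \ref{cats}.

Next, let $h\in Q^\vee$. Li's operator $\Delta(h,z)$ \cite{li} twists modules over a vertex algebra, compatibly with homomorphisms of vertex algebras. On $V$-modules this twist is the spectral flow by $t^{\pm h}$, which is inner, so it preserves $\cC_I$ by Lemma \ref{inner}. On $B$-modules the twist by the image of $h$ is invertible and shifts $b_0$ by $\pm\kappa h$. Therefore $\cC_I$ contains every $B$-module on which $b_0$ acts by an element of $\nu+\kappa Q^\vee$. This set is Zariski dense in $\fh^*$.

\subsubsection{End of the proof}
Let $p\geq1$. Let $B^p$ be the universal $B$-module generated by a vector killed by $\beta_n,b_n$ for $n\geq p$ and by $\gamma_n$ for $n\geq1$, with no condition on $b_0$. It is free over $\nc[b_0]$, so it embeds in the product of its fibers over $\nu+\kappa Q^\vee$. Hence $B^p\in\cC_I$.

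By (\ref{monomials}), the generator of $B^p$ is killed by $\fk_p$. So we get a map $U_p\to B^p$ that kills $I_p$. Filter $U_p$ by PBW length, and $B^p$ by the number of factors $\beta$ and $b$. The associated graded map is
\[
\Sym(\cL/\fk_p)\to\nc[\beta_{n},b_{n}\ (n<p),\ \gamma_{n}\ (n\leq0)].
\]
After multiplying the fields $\beta$, $b$ and the currents by $z^p$, this is the pull-back along the map of arc spaces induced by (\ref{springer}). A dominant map of smooth complex varieties is generically smooth, so it induces dominant maps of jet schemes. Hence the pull-back is injective, and $I_p=0$. As $p$ is arbitrary, $I=0$. $\qed$

\section{annihilating ideals of smooth modules}

\subsection{Proof of Theorem \ref{main} and its corollaries.}
The module $S$ was constructed in Proposition \ref{propS}. Let $I$ be an ideal that does not contain $\tS$. By Proposition \ref{findL} and Theorem \ref{big}, there are a module $L\in\cC_I$ and an even $N$ such that no power of $\operatorname{disc}_N$ kills $L^{\fk_N}$. So no such power lies in $I_N$, and $I=0$ by Theorem \ref{zero}.

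For the last assertion, note that $\tS\neq0$ by (\ref{domain}). So a module $M$ is faithful over $\tU$ if and only if $SM\neq0$. The vectors $a\in V$ with $Y(a,z)M=0$ form an ideal, and this ideal is zero if and only if it does not contain $S$. $\qed$

\bigskip

If $V$ is simple, then $k\neq-h^\vee$ and $\tS=\tU$, so $\tU$ is topologically simple. If $V$ is not simple, the level being critical or not, then the annihilator of a simple quotient of $V$ is a proper ideal, and it is non-zero by (\ref{domain}). Together with \cite[Theorem 0.2.1]{gk}, this proves Corollary \ref{simple}. Corollary \ref{verma} follows from (\ref{domain}) and Lemma \ref{steinberg}. $\qed$

\subsection{Proof of Theorem \ref{dufloaff}.}
Let $I$ be the annihilator of a simple smooth $V/P$-module $M_0$. The quasi-lisse condition says that, for every homogeneous $f\in(\Sym\fg)^G$ of positive degree, some power of $f$ lies in the image of $P$ in $V/t^{-2}\fg[t^{-1}]V=\Sym\fg$.

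It follows that the image of $P$ in the Zhu algebra $U(\fg)$ contains an ideal of finite codimension of the center. So $V/P$ has only finitely many simple highest weight modules. Let $J$ be the intersection of the annihilators of those that lie in $\cC_I$. (If there are none, put $J=\tU$.) Then $I\subset J$, and it suffices to prove that $I=J$. Indeed, the product of these annihilators then kills the simple module $M_0$, so one of them does, and this one equals $I$.

Suppose that $I\neq J$. Then $M_0$ is good. Let $M$ be a good quotient of $M(T)$, of type $(x,y)$, as in Proposition \ref{exist}.

\subsubsection{The type is tame}
We show that $y=0$. Otherwise let $y_r$ be the non-zero term with the largest $r$, and let $w\in M$ be a non-zero vector killed by $\fn$. Then $\cL_{>r}$ kills $w$, and $u\in\cL_r$ acts on it by $\langle y_r,u\rangle$.

Since $y_r(1)$ is not nilpotent, there is a homogeneous invariant $f$ with $f(y_r(1))\neq0$. Passing to a power, we may assume that $f$ is the image of some $a\in P$, of $\fh$-weight $0$ and conformal weight $e=\deg f$. Thus $a$ is $f(\fg t^{-1})$ applied to the vacuum, plus monomials with fewer than $e$ factors. The number $er$ is an integer, since $f(y_r)=f(y_r(1))t^{-er}\in\nc((t))$.

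Consider the Fourier component of $Y(a,z)$ of degree $er$. It is a sum of products of at most $e$ homogeneous elements of $\cL$, of total degree $er$. By reordering and induction on the length, such a product kills $w$ unless it has $e$ factors, all of degree $r$. Hence this component multiplies $w$ by $f(y_r(1))\neq0$. This contradicts $PM=0$.

\subsubsection{End of the proof}
Now $\cA=U(\cL_0)$. Let $\Pi$ be the set of annihilators of those simple $\cA$-modules $T'$ for which $L(T')\in\cC_I$. By the proof of Corollary \ref{pointed}, each element of $\Pi$ is the annihilator of a highest weight $\cA$-module $T'$ such that a fixed inner twist of $L(T')$ is a simple highest weight module in $\cC_I$. Hence $\Pi$ is finite, and $J$ kills $L(T'')$ whenever $\Ann T''\in\Pi$, by Corollary \ref{tops} (iii).

Let $T'$ be the lowest eigenspace of $E$ in a non-zero submodule $M'\subset M$. Then $L(T')$ is a subquotient of $M'$. By Corollary \ref{tops} (iii), every primitive ideal containing $\Ann T'$ belongs to $\Pi$. In particular, only finitely many lowest eigenvalues are possible. Choose $M'$ for which the lowest eigenvalue is as large as possible. Then every non-zero submodule of $M'$ meets $T'$.

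Choose a non-zero $\cA$-submodule $T''\subset T'$ whose annihilator is maximal among the annihilators of such submodules, hence prime. By (D), $\Ann T''$ is an intersection of elements of the finite set $\Pi$, so it belongs to $\Pi$. Every non-zero submodule of $UT''$ meets $T''$, so $UT''=L(T'')$. Thus $J$ kills a non-zero submodule of the good module $M$, a contradiction. $\qed$

\subsection{The case of $\mathfrak{sl}_2$.}\label{remarks}
We prove Corollary \ref{sl2}. The zero ideal is the annihilator of a simple highest weight module by Corollary \ref{verma}. If $k$ is not admissible, then $V$ is simple and there are no other proper ideals. If $k$ is admissible, then $V$ has exactly one proper non-zero submodule (see \cite{fm}), which must be $S$. The quotient $V/S$ is quasi-lisse \cite{ar}, and its simple highest weight modules are the admissible ones \cite{am,dlm1}. By Theorem \ref{main}, a simple module with non-zero annihilator is a $V/S$-module, and Theorem \ref{dufloaff} applies. $\qed$

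\bigskip

{\em Remark.} Theorem \ref{main} cannot be strengthened to a bijection between the ideals of $\tU$ and those of $V$. Let $\fg$ be arbitrary, let $k$ be a positive integer, and let $I$ be generated by the fields of the maximal ideal of $V$. Every module in $\cC_I$ is a direct sum of integrable highest weight modules \cite{dlm2}. Project the generator of each $U_N/I_N$ to one isotypic component. These projections are compatible, and they define an element of $\tU/I$ which acts by $1$ on one integrable module and by $0$ on the others. So the integrable modules have pairwise different annihilators, although the same fields kill them all.

\end{document}
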